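\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{tikz-cd,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathsf K}
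\newcommand{\sG}{\mathsf G}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\vir}{\mathsf{vir}}
\newcommand{\st}{\mathsf{st}}

\title{Virtual classes of wonderful models in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ranganathan and Usatine showed that the genus $0$ logarithmic virtual class of the wonderful model of a hyperplane arrangement, viewed in the space of logarithmic maps to the permutohedral variety, depends only on the matroid. We extend this to every genus when the components of the boundary have a common point, and in particular when the boundary is empty. For an arbitrary boundary, we prove invariance in every genus in the Chow group of ordinary stable maps. All logarithmic Gromov--Witten cycles of wonderful models are therefore combinatorial. We also show that some restriction is necessary. For the full boundary, the virtual class separates the two MacLane arrangements in each positive genus, and the virtual classes determine every rigid connected arrangement of rank at least $3$ up to projective equivalence.
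\end{abstract}

\maketitle

\section{Introduction}

This article studies what the positive genus Gromov--Witten theory of a wonderful model remembers about the underlying hyperplane arrangement. The answer depends on where the virtual class is recorded. In the space of ordinary stable maps to the permutohedral variety, it remembers only the matroid. In the space of logarithmic stable maps, it can remember the arrangement itself.

\subsection{Wonderful models and their virtual classes}
Let $E=\{0,\dots,n\}$, and let $L\subset\CC^E$ be a subspace of dimension $d+1$ lying in no coordinate hyperplane. The coordinates $z_a$ define a hyperplane arrangement in $\PP(L)$ and a loop-free matroid $M$ on $E$. We call $L$ a \emph{realization} of $M$. Let $T$ be the torus of $\PP^n$ and let $X$ be the permutohedral toric variety. The closure of $\PP(L)\cap T$ in $X$ is the wonderful model
\[
\iota: W_L\hookrightarrow X
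\]
for the maximal building set~\cite{dCP}.

As in~\cite{RU}, \emph{numerical data} $\Gamma$ consist of a union $D\subset\partial X$ of toric divisors, a genus $g$, a curve class $\beta$ on $X$, a number $r$ of markings, and their contact orders with the components of $D$. Here the genus is arbitrary. We write $\cK_\Gamma(X)$ and $\cK_\Gamma(W_L)$ for the spaces of logarithmic stable maps~\cite{AC,Chen,GS}. Chow groups have rational coefficients.

The main theorem of Ranganathan and Usatine~\cite[Theorem~A]{RU} shows that, for $g=0$, the class
\begin{equation}\label{eq:class}
\iota_\star[\cK_\Gamma(W_L)]^{\vir}\in A_\star\cK_\Gamma(X)
\end{equation}
depends only on $M$. Their proof expresses it as an Euler class, using a vanishing of $H^1$ that is special to rational curves. In~\cite[Question~4]{RU} they ask whether the higher genus theory is combinatorial.

\subsection{Main results}
If $D_0\subset D$ is a union of components, let $\Gamma_0$ be obtained from $\Gamma$ by retaining only the boundary $D_0$. There is a forgetful morphism $\cK_\Gamma(X)\to\cK_{\Gamma_0}(X)$.

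\begin{maintheorem}\label{thm:A}
Let $L$ and $L'$ be realizations of the same loop-free matroid. Let $\Gamma$ be numerical data of any genus, with any boundary $D$. Suppose that $D_0\subset D$ is empty, or that its components have a common point. Then $[\cK_\Gamma(W_L)]^{\vir}$ and $[\cK_\Gamma(W_{L'})]^{\vir}$ have the same image in $A_\star\cK_{\Gamma_0}(X)$.
\end{maintheorem}

Taking $D_0=D$, we find that the class~\eqref{eq:class} itself is combinatorial in all genera for the absolute theory, for the theory relative to one boundary divisor, and for the theory relative to any flag of flats. Taking $D_0=\emptyset$, we find that for every boundary its image in $A_\star\Mbar_{g,r}(X,\beta)$ is combinatorial. This answers the first half of~\cite[Question~4]{RU}.

\begin{maincorollary}\label{cor:B}
For every $\Gamma$, the descendant logarithmic Gromov--Witten invariants of $W_L$ depend only on $M$. If $2g-2+r>0$, then so do the corresponding Gromov--Witten cycles in the Chow group $A_\star\Mbar_{g,r}$.
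\end{maincorollary}

The strongest statement one could hope for is that~\eqref{eq:class} is combinatorial for all $\Gamma$. This is false in every positive genus, so the hypothesis on $D_0$ cannot be dropped.

\begin{maintheorem}\label{thm:C}
Let $L$ and $L'$ be the two complex conjugate MacLane arrangements of eight lines in $\PP^2$. For each $g\geq1$ there are numerical data $\Gamma$ of genus $g$, with $D=\partial X$, such that
\[
\iota_\star[\cK_\Gamma(W_L)]^{\vir}\neq\iota_\star[\cK_\Gamma(W_{L'})]^{\vir}
\]
in $A_\star\cK_\Gamma(X)$, and even in the rational homology of $\cK_\Gamma(X)$.
\end{maintheorem}

This failure is part of a Torelli theorem. For a connected matroid $M$, let $R_M$ be the reduced moduli scheme of realizations modulo $T$, or equivalently of labelled arrangements modulo projective equivalence.

\begin{maintheorem}\label{thm:D}
Let $M$ be a connected realizable matroid of rank at least $3$. There are numerical data $\Gamma$ with $D=\partial X$, a dense open set $R^\circ\subset R_M$, and a homomorphism
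\[
\theta:A_\star\cK_\Gamma(X)\to A_\star R^\circ
\]
that sends the class~\eqref{eq:class} to the class of the point $[L]$ if $[L]\in R^\circ$, and to $0$ otherwise. In particular, if $[L]$ is isolated in $R_M$, then no other point of $R_M$ has the same virtual class.
\end{maintheorem}

Thus the virtual classes separate inequivalent Galois conjugates of such a rigid arrangement. They can also take uncountably many values on an irreducible realization space, see Example~\ref{ex:modular}.

The main tool for Theorem~\ref{thm:A} is Theorem~\ref{thm:generation}. It says that every cycle on the stack of maps to a suitable toric stack is a sum of virtual classes of strata, with insertions from stacks of line bundles. This lets us degenerate virtual classes without computing their limits.

All our results concern realizable matroids. In genus $0$, the formula of~\cite{RU} also defines a class for non-realizable matroids. We do not construct a canonical class for these in higher genus, see Section~\ref{sec:questions}.

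\subsection{Previous work}
Apart from~\cite{RU}, the closest results are reconstruction theorems. Maulik and Pandharipande recover relative invariants from absolute ones and compute hypersurfaces by degeneration~\cite{MP}. Fan determines the invariants of a blowup from those of the base and the center, together with topological data~\cite{Fan}. Logarithmic theory is reconstructed from the absolute theory of strata by Battistella, Nabijou, and Ranganathan in genus $0$~\cite{BNR}, and by Maulik and Ranganathan in all genera~\cite{MR}. These results suggest another route to Corollary~\ref{cor:B}, and our use of Chow--K\"unneth decompositions of strata follows~\cite{MR}. They concern numbers, or cycles on $\Mbar_{g,r}$. Theorem~\ref{thm:A} is an identity on the space of maps, where the gluing condition at a node cannot simply be replaced by a K\"unneth decomposition.

We use the approach to virtual classes through Artin fans of Abramovich and Wise~\cite{AW}, and the degeneration of a toric diagonal due to Fulton and Sturmfels~\cite{FS}. Lemma~\ref{lem:open} is related to Collino's description of the Chow rings of symmetric powers of a curve~\cite{Col}. Its proof is a diagonal argument in the style of Ellingsrud and Str\o mme~\cite{ES}.

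The idea that a curve can remember a variety containing it is familiar from Vakil's work~\cite{Vak}, and Katz and Payne relate realization spaces of matroids to those of tropical fans~\cite{KP}. We build our curves by the smoothing method of Hartshorne and Hirschowitz~\cite{HH}. The MacLane arrangements also underlie Rybnikov's example for fundamental groups~\cite{Ryb}. Our genus $1$ example reflects the Weil pairing, which Blomme, Carocci, and Urundolil Kumaran use to refine the double double ramification cycle~\cite{BCU}.

\section{Cycles on stacks of maps}\label{sec:cycles}

Matroids play no role in this section. We find generators for the Chow groups of certain mapping stacks and deduce a degeneration formula.

\subsection{Conventions on cycles}
We work over $\CC$ with Kresch's Chow groups~\cite{Kre}. Our stacks are locally of finite type with affine stabilizers. To ensure the latter we exclude unmarked curves of genus $1$ until the end of the proof of Theorem~\ref{thm:A}. We use excision, the surjectivity of pullback along a torus torsor, and the surjectivity of pushforward along a finite surjection, see~\cite{Kre} and~\cite[Appendix~B]{BS}.

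A class on a stack that is not quasi-compact means a class on a sufficiently large quasi-compact open substack. By excision, it can be extended when a larger open substack is needed. This is harmless, since any one comparison of two realizations involves finitely many proper moduli spaces.

\subsection{Conventions on maps}
Fix a stack $S$, a family $C\to S$ of connected prestable marked curves, and a morphism
\[
C\to\sA_0=[\A^s/\Gm^s].
\]
The case $s=0$ suffices when $D_0$ is empty. For a stack $\sY$ over $\sA_0$, let $\fM(\sY)$ be the stack over $S$ of lifts $f:C\to\sY$.

If $\phi:\sY\to\sY'$ is smooth and representable, then $\fM(\sY)\to\fM(\sY')$ has the perfect obstruction theory $(R\pi_\star f^\star T_\phi)^\vee$, where $\pi$ is the universal curve. We write $\phi^!$ for the virtual pullback. If $\phi$ is a projection $BG\times\sY'\to\sY'$ with $G$ a torus, then the induced morphism is smooth, and $\phi^!$ denotes flat pullback.

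Virtual pullbacks are defined after any base change. They commute with proper pushforward, flat pullback, and one another. They compose when the obstruction theories form a compatible triangle, and they agree with flat pullback on a smooth morphism of the expected dimension~\cite{Man}.

\subsection{Strata and types}\label{sec:types}
Let $G$ be a torus and $\Omega$ a finite set. For $a\in\Omega$, fix a character $\chi_a$ of $G$ and a line bundle $\Lambda_a$ on $\sA_0$. Let $\sB$ be an open substack of the total space of
\[
\bigoplus_{a\in\Omega}\chi_a\boxtimes\Lambda_a\quad\text{on }BG\times\sA_0.
\]
A point of $\fM(\sB)$ gives a $G$-torsor on the curve and a section $x_a$ of each resulting line bundle $\mathcal L_a$. Let $\fP=\fM(BG\times\sA_0)$ be the stack of $G$-torsors. For $I\subset\Omega$, let $\sB_I$ be the locus where $x_a=0$ for all $a\in I$.

\begin{definition}
A set $I\subset\Omega$ is \emph{unimodular} if the characters $(\chi_a)_{a\notin I}$ form part of a basis of the character lattice. A collection $\cI$ of unimodular sets is \emph{admissible} if it is closed under passing to supersets. We write $\sB_\cI=\bigcup_{I\in\cI}\sB_I$.
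\end{definition}

Supersets of unimodular sets are unimodular. If $I$ is unimodular, then $G_I=\bigcap_{a\notin I}\ker\chi_a$ is a torus, and a splitting of $G$ gives an open immersion
\begin{equation}\label{eq:split}
\sB_I\subset[\A^1/\Gm]^{\Omega\setminus I}\times BG_I\times\sA_0.
\end{equation}

A \emph{type} $\tau$ is a prestable dual graph with the following decorations. Each vertex $v$ has a degree $d_v$ of $G$-torsors and a set $I_v\subset\Omega$. Each edge $e=vv'$ has a set $I_e\supset I_v\cup I_{v'}$. Let $S_\tau\to S$ be the base change of the finite gluing morphism of the graph, and let $C_v\to S_\tau$ be the curves at the vertices. Let $\fP_\tau$ parameterize a point of $S_\tau$ and a $G$-torsor of degree $d_v$ on each $C_v$.

Let $\sY$ be either $\sB$, or a variety with a morphism to $\sB$ that is smooth at all points over the $\sB_{I_v}$. Write $\sY_I$ for the preimage of $\sB_I$, and $\fM_v(\sY_I)$ for the stack of lifts $C_v\to\sY_I$ of degree $d_v$. Define $\fM_\tau(\sY)$ by the Cartesian square in the diagram
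\[
\begin{tikzcd}
\fM_\tau(\sY)\arrow{r}\arrow{d}&\prod_v\fM_v(\sY_{I_v})\arrow{d}{\mathsf{ev}}\arrow{r}{\lambda}&\fP_\tau\\
\prod_e\sY_{I_e}\arrow{r}{\delta}&\prod_{e=vv'}\sY_{I_v}\times_{\sA_0}\sY_{I_{v'}},
\end{tikzcd}
\]
where the upper product is over $S_\tau$. The morphisms $\sY_{I_v}\to BG\times\sA_0$ are smooth and representable, so $\lambda^!$ is defined. The morphism $\delta$ is representable with smooth source and target, so $\delta^!$ is defined. Gluing gives a finite morphism $j_\tau:\fM_\tau(\sY)\to\fM(\sY)$. For $\gamma\in A_\star\fP_\tau$, set
\[
[\tau,\gamma]_\sY=j_{\tau\star}\,\delta^!\lambda^!\gamma.
\]
We do not require $\gamma$ to be tautological.

\begin{lemma}\label{lem:pullback}
Let $\cI$ be admissible, and let $\phi:Y\to\sB$ be a morphism from a variety that is smooth at all points over $\sB_\cI$. If all $I_v$ lie in $\cI$, then $\phi^![\tau,\gamma]_\sB=[\tau,\gamma]_Y$, where $\phi^!$ is formed over $\sB_\cI$.
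\end{lemma}

\begin{proof}
Let $\Phi^!$ be the product of the virtual pullbacks defined by $\phi$ on the curves $C_v$, so that $\lambda_Y^!=\Phi^!\lambda_\sB^!$. At an edge, $\delta_Y$ factors as
\[
Y_{I_e}\xrightarrow{\ \Delta\ }Y_{I_e}\times_{\sB_{I_e}}Y_{I_e}\longrightarrow Y_{I_v}\times_{\sA_0}Y_{I_{v'}},
\]
and the second arrow is a flat base change of $\delta_\sB$. Hence $\delta_Y^!\lambda_Y^!=\Delta^!\Phi^!\delta_\sB^!\lambda_\sB^!$. The normalization triangle
\[
R\pi_\star f^\star T_\phi\to\bigoplus_vR\pi_{v\star}f_v^\star T_\phi\to\bigoplus_e\mathsf{ev}_e^\star T_\phi
\]
gives $\Delta^!\Phi^!=\phi^!$, as in the splitting axiom~\cite{Beh}. Finally, $\phi^!$ commutes with $j_{\tau\star}$.
\end{proof}

\subsection{Generators for the Chow groups}
Every point of $\fM(\sB)$ has a type. The graph is the dual graph of its curve, $I_v$ indexes the sections vanishing identically on $C_v$, and $I_e$ indexes those vanishing at the node $e$. Let $\fM_\tau^\circ\subset\fM_\tau(\sB)$ be the open substack where the curves $C_v$ are smooth and the vanishing sets are exactly $I_v$ and $I_e$.

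\begin{lemma}\label{lem:open}
If every $I_v$ is unimodular, then $\delta^!\lambda^!:A_\star\fP_\tau\to A_\star\fM_\tau^\circ$ is surjective.
\end{lemma}

\begin{proof}
By excision, we may assume that $\sB$ is the whole total space, and restrict to the locus in $S_\tau$ where the $C_v$ are smooth. We may also assume that the $\Lambda_a$ have constant degrees on them.

For $a\notin I_v$, let $\Sigma_{v,a}$ be the sum of the points of $C_v$ lying over edges $e$ with $a\in I_e$. On $\fM_\tau^\circ$, the divisor of $x_a|_{C_v}$ is the sum of $\Sigma_{v,a}$ and a residual effective divisor of a fixed degree $m_{v,a}$. Choose splittings as in~\eqref{eq:split}. Let $\fQ$ parameterize a $G_{I_v}$-torsor of the appropriate degree on each $C_v$, and set
\[
\fH=\fQ\times_{S_\tau}\prod_{v,\ a\notin I_v}\operatorname{Sym}^{m_{v,a}}(C_v/S_\tau).
\]
The morphisms $\fP_\tau\to\fQ$ and $\fH\to\fQ$ are smooth, and the second is projective. The residual divisors define $q:\fM_\tau^\circ\to\fH$.

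By~\eqref{eq:split}, a point of $\fH$ determines the maps $C_v\to\sB_{I_v}$. Consider the open set where, for each $e$, exactly the sections indexed by $I_e$ vanish at the two points over $e$. There both points map to the open substack $BG_{I_e}\times\sA_0$ of $\sB_{I_e}$, and the ways of gluing them form a $G_{I_e}$-torsor. Thus $q$ is a torsor under $\prod_eG_{I_e}$ over an open substack of $\fH$. In particular $q^\star$ is surjective.

It also follows that $\fM_\tau^\circ\to\fQ$ is smooth of relative dimension $\sum m_{v,a}+\sum\dim G_{I_e}$. This is its expected dimension. Indeed, $\lambda$ and $\fP_\tau\to\fQ$ together contribute $\sum_{v,\,a\notin I_v}\deg\mathcal L_a|_{C_v}$, while $\delta$ has codimension $|I_e\setminus I_v|+|I_e\setminus I_{v'}|-\dim G_{I_e}$ at $e=vv'$. Therefore flat pullback from $\fQ$ to $\fP_\tau$, followed by $\delta^!\lambda^!$, is flat pullback to $\fM_\tau^\circ$. The same holds after base change to $\fH$.

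On $\fP_\tau\times_\fQ\fH$, let $R_{v,a}$ be the universal divisors, and let $\mathcal E$ be the vector bundle with fibers
\[
\bigoplus_{v,\ a\notin I_v}H^0\bigl(R_{v,a},\,\mathcal L_a(-\Sigma_{v,a})|_{R_{v,a}}\bigr).
\]
Given $\xi\in A_\star\fH$, put
\[
\gamma=\mathsf{pr}_{1\star}\bigl(c_{\mathsf{top}}(\mathcal E)\cap\mathsf{pr}_2^\star\xi\bigr).
\]
By the previous paragraph, $\delta^!\lambda^!\gamma$ is given by the same formula on $\fM_\tau^\circ\times_\fQ\fH$. There the $x_a$ define a section of $\mathcal E$. It vanishes exactly where each $R_{v,a}$ is contained in the residual divisor of $x_a$. The two divisors have equal degree, so the zero scheme is the graph of $q$. This graph is smooth over $\fH$ and has codimension equal to the rank of $\mathcal E$. Hence $\delta^!\lambda^!\gamma=q^\star\xi$.
\end{proof}

\begin{theorem}\label{thm:generation}
Let $\cI$ be admissible and let $\mathfrak U\subset\fP$ be a quasi-compact open substack. Over $\mathfrak U$, the group $A_\star\fM(\sB_\cI)$ is spanned by the classes $[\tau,\gamma]_\sB$ with all $I_v\in\cI$.
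\end{theorem}

\begin{proof}
The part $\fF$ of $\fM(\sB_\cI)$ over $\mathfrak U$ is of finite type. Its points have finitely many types, and these have all $I_v\in\cI$. Define the weight of a type to be
\[
\Bigl(\text{number of edges},\ \sum_v|I_v|+\sum_e|I_e|\Bigr),
\]
ordered lexicographically. The first entry is upper semicontinuous, and the second is upper semicontinuous where the first is constant. Hence the loci $\fF_{<w}$ and $\fF_{\leq w}$ of smaller, respectively at most equal, weight are open. If $\tau$ has weight $w$, then over $\mathfrak U$ we have $j_\tau^{-1}(\fF_{\leq w})=\fM_\tau^\circ$. The images of these finite morphisms cover $\fF_{\leq w}\setminus\fF_{<w}$.

Suppose that a class vanishes on $\fF_{<w}$. By excision, its restriction to $\fF_{\leq w}$ is a sum of pushforwards from the stacks $\fM_\tau^\circ$ of weight $w$. By Lemma~\ref{lem:open}, we can subtract classes $[\tau,\gamma]_\sB$ to make it vanish on $\fF_{\leq w}$. Induction on $w$ finishes the proof.
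\end{proof}

\subsection{A degeneration formula}
Let $\cI$ be admissible. A \emph{degeneration into $\sB_\cI$} is a closed substack $\sZ\subset\sB\times\A^1$ with two properties. Its restriction to $\Gm$ is isomorphic to $\sZ_1\times\Gm$ over $\sA_0\times\Gm$, and its fiber $\sZ_0$ is set theoretically contained in $\sB_\cI$.

\begin{proposition}\label{prop:degeneration}
Fix such a degeneration, a quasi-compact open $\mathfrak U\subset\fP$, and $\alpha\in A_\star\fM(\sZ_1)$. There are finitely many types $\tau$, with all $I_v\in\cI$, and classes $\gamma_\tau\in A_\star\fP_\tau$ with the following property. Let $\phi:Y\to\sB$ be any morphism from a projective variety that is smooth at all points lying over $\sB_\cI$ or over some $\sZ_t$. Then, over $\mathfrak U$,
\[
\phi^!\alpha=\sum_\tau[\tau,\gamma_\tau]_Y\quad\text{in }A_\star\fM(Y).
\]
\end{proposition}

The point is that the classes $\gamma_\tau$ do not depend on $Y$.

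\begin{proof}
Work over $\mathfrak U$. The curves are connected and proper, so $\fM(\sZ)$ maps to $\A^1$, with fibers $\fM(\sZ_t)$. Extend $\alpha\times[\Gm]$ to a class $\widetilde\alpha$ on $\fM(\sZ)$, and let $\alpha_0$ be its Gysin restriction to $t=0$. By Theorem~\ref{thm:generation}, we can write $\alpha_0=\sum[\tau,\gamma_\tau]_\sB$ on $\fM(\sB_\cI)$.

The morphism $Y\times_\sB\sZ\to\sZ$ is smooth, so $\phi^!\widetilde\alpha$ is defined on a closed substack of $\fM(Y)\times\A^1$. Its Gysin restrictions to $t=1$ and $t=0$ agree in $A_\star\fM(Y)$. They are $\phi^!\alpha$ and $\phi^!\alpha_0$. Now apply Lemma~\ref{lem:pullback}.
\end{proof}

\section{Invariance of virtual fundamental classes}

We prove Theorem~\ref{thm:A} by applying Proposition~\ref{prop:degeneration} to two degenerations. A degeneration of the diagonal of $X$ separates the map to $W_L$ from the map to $X$. A pencil associated to an element of the matroid then replaces $W_L$, step by step, with toric strata.

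\subsection{The wonderful geometry}\label{sec:wonderful}
Let $\Pi$ be the set of nonempty proper subsets of $E$, and let $N=\ZZ^E/\ZZ(1,\dots,1)$. The boundary divisor $D_A$ of $X$, for $A\in\Pi$, corresponds to the ray through $e_A=\sum_{a\in A}e_a$. For $\sigma\subset\Pi$, put $V_\sigma=\bigcap_{A\in\sigma}D_A$. It is nonempty exactly when $\sigma$ is a chain. We identify a chain with its cone, and write $N_\sigma$ for the lattice spanned by its vectors $e_A$. The line bundles $\cO(D_A)$ give a morphism $X\to B\TT$, where $\TT=\Gm^\Pi$.

We use the following standard facts, see~\cite{BEST,dCP,FY} and~\cite[Section~4.4]{RU}.
\begin{enumerate}[(W1)]
\item The morphism $W_L\to\sA:=[X/T]$ is smooth. The variety $W_L$ meets $V_\sigma$ exactly when $\sigma$ is a chain of flats. In that case the preimage of $W_L$ under the projection from $T$ to the open orbit of $V_\sigma$ is $\PP(L_\sigma)\cap T$. Here $L_\sigma$ realizes the direct sum of the successive minors of $M$ along $\sigma$.
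\item The strata $W_L\cap V_\sigma$ are products of wonderful models. Their Chow rings satisfy Poincar\'e duality and the K\"unneth formula, and are generated by the classes $D_A$. The class of $W_L\cap V_\sigma$ in $A_\star X$ depends only on $M$ and $\sigma$.
\item For a flat $A\in\Pi$, a nonzero linear form on $L$ vanishes to order $1$ along $D_A\cap W_L$ if it lies in the span of $(z_a)_{a\in A}$, and to order $0$ otherwise.
\end{enumerate}

\subsection{Conventions on logarithmic maps}\label{sec:log}
We use fine and saturated logarithmic maps. Their moduli spaces surject onto the fine moduli spaces used in~\cite{RU}, compatibly with virtual classes and with the morphisms to ordinary stable maps~\cite[Section~2.7]{RU}. Theorem~\ref{thm:A} passes to the fine setting by pushforward. So do Theorems~\ref{thm:C} and~\ref{thm:D}, because their proofs only use the pushforward to the image of $\cK_\Gamma(X)$ in $\Mbar_{g,r}$.

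Let $\sA_D$ be the product of one copy of $[\A^1/\Gm]$ for each component of $D$, and let $\fL_\Gamma$ be the stack of basic prestable logarithmic maps to $\sA_D$ with data $\Gamma$. The space $\cK_\Gamma(W_L)$ is the fiber product of $\fL_\Gamma$ and $\Mbar_{g,r}(W_L,\beta)$ over the stack of ordinary prestable maps to $\sA_D$. Its virtual class is the virtual pullback of $[\fL_\Gamma]$ defined by the smooth morphism $W_L\to\sA_D$, see~\cite{AW}.

\begin{lemma}\label{lem:finite}
The stack $\fL_\Gamma$ is finite over the stack of ordinary prestable maps to $\sA_D$.
\end{lemma}

\begin{proof}
For a projective simple normal crossings pair, logarithmic stable maps are finite over ordinary stable maps~\cite{AC,Chen}. It therefore suffices to lift any family of maps to $\sA_D$, \'etale locally on the base, to a family of stable maps to such a pair. Write each line bundle of the family as a difference of relatively very ample ones. This embeds the curves in a product of projective spaces, from which the line bundles are pulled back. The sections lift the curves to the fiber product of the projective completions of these line bundles. Take the zero sections as the boundary.
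\end{proof}

Fix $L$, $L'$, $\Gamma$, and $D_0$ as in Theorem~\ref{thm:A}. The components of $D_0$ are indexed by a chain $\sigma_0$, possibly empty. Except in Section~\ref{sec:deletion}, we use the notation of Section~\ref{sec:cycles} with
\[
\sA_0=\sA_{D_0},\qquad S=\fL_{\Gamma_0}.
\]
Then $\cK_{\Gamma_0}(W_L)$ is the open substack of stable maps of class $\beta$ in $\fM(W_L)$.

\begin{lemma}\label{lem:alpha}
Let $\phi_L:W_L\to\sA$ be the natural morphism. There is a class $\alpha\in A_\star\fM(\sA)$, independent of $L$, such that the image of $[\cK_\Gamma(W_L)]^{\vir}$ in $A_\star\cK_{\Gamma_0}(W_L)$ is $\phi_L^!\alpha$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, the morphism $p:\fL_\Gamma\to\fM(\sA_D)$ is finite. Its base change is $\cK_\Gamma(W_L)\to\cK_{\Gamma_0}(W_L)$. The morphism $\psi:\sA\to\sA_D$ is the composite of a smooth representable morphism and a projection $B\Gm^k\times\sA_D\to\sA_D$, where $k$ counts the boundary divisors outside $D$. The image in question is
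\[
(\psi\circ\phi_L)^!p_\star[\fL_\Gamma]=\phi_L^!\bigl(\psi^!p_\star[\fL_\Gamma]\bigr).\qedhere
\]
\end{proof}

\subsection{Graph classes}
Let $\mathfrak X\subset\fM(X)$ be the stack of prestable logarithmic maps $h:C\to(X,D_0)$ with data $\Gamma_0$. Stabilization of logarithmic maps~\cite[Appendix~B]{AMW} gives a morphism $\st:\mathfrak X\to\cK_{\Gamma_0}(X)$.

A \emph{decorated graph} $\sG$ is a prestable graph of genus $g$ with $r$ legs, together with a degree $d_v\in\ZZ^\Pi$ and subsets $P_v\subset E$ and $\sigma_v\subset\Pi$ at each vertex. The realization $L$ assigns to $v$ the smooth, possibly empty, variety
\begin{equation}\label{eq:target}
Y_v=W_{L+\CC^{P_v}}\cap V_{\sigma_v}.
\end{equation}
The matroid of $L+\CC^P$ depends only on $M$ and $P$. It is obtained by deleting $P$ and adding its elements back as coloops.

Let $\fP_\sG$ parameterize curves $C_v$, a point $h$ of $\mathfrak X$ whose domain is their gluing, and a $\TT$-torsor of degree $d_v$ on each $C_v$. This stack does not involve $L$. Define $\cK_\sG(L)$ by replacing the torsors with maps $f_v:C_v\to Y_v$ of degree $d_v$ such that each
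\[
(f_v,h|_{C_v}):C_v\to Y_v\times X
\]
is stable. The maps $f_v$ need not agree at the nodes. By Lemma~\ref{lem:finite}, the stack $\cK_\sG(L)$ is finite over a product of spaces of stable maps, so it is a proper Deligne--Mumford stack. The smooth morphisms $Y_v\to B\TT$ define a virtual pullback along $\lambda:\cK_\sG(L)\to\fP_\sG$.

\begin{definition}
For $\gamma\in A_\star\fP_\sG$, the associated \emph{graph class} is
\[
\langle\sG,\gamma\rangle_L=\st_\star\lambda^!\gamma\in A_\star\cK_{\Gamma_0}(X).
\]
\end{definition}

The degeneration formula produces variants in which some of the $f_v$ are glued. Suppose that certain edges $e=vv'$ carry sets $P_e\subset P_v\cap P_{v'}$ and $\sigma_e\supset\sigma_v\cup\sigma_{v'}$. Define $Y_e$ as in~\eqref{eq:target}, and let $\delta$ be the product of the diagonal embeddings $Y_e\to Y_v\times Y_{v'}$.

\begin{lemma}\label{lem:unglue}
There is a class $\gamma'\in A_\star\fP_\sG$ such that $\st_\star\delta^!\lambda^!\gamma=\langle\sG,\gamma'\rangle$ holds for both $L$ and $L'$.
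\end{lemma}

\begin{proof}
By (W2), there is a class $\kappa_e\in A^\star(X\times X)$ that restricts to $[Y_e]$ on $Y_v\times Y_{v'}$ for the realization $L$. Again by (W2), this property is equivalent to the equations
\[
\int_{Y_v\times Y_{v'}}\kappa_e\cdot\eta=\int_{Y_e}\eta|_{Y_e}\qquad\text{for all }\eta\in A^\star(X\times X).
\]
Both sides depend only on $M$, so the same $\kappa_e$ works for $L'$. On $\cK_\sG(L)$, the pushforward of $\delta^!\lambda^!\gamma$ is $\prod_e\mathsf{ev}_e^\star\kappa_e\cap\lambda^!\gamma$. Write $\kappa_e$ as a polynomial in the boundary divisors of the two factors. Their pullbacks are Chern classes of the universal torsors at the two points over $e$, so they come from $\fP_\sG$. Let $\gamma'$ be the cap product of $\gamma$ with the resulting polynomials.
\end{proof}

\subsection{Deleting an element}\label{sec:deletion}

\begin{theorem}\label{thm:graph}
For all $\sG$ and $\gamma$, we have $\langle\sG,\gamma\rangle_L=\langle\sG,\gamma\rangle_{L'}$.
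\end{theorem}

\begin{proof}
Both sides vanish unless every $\sigma_v$ is a chain. Let $c_j$ be the number of vertices with $|\sigma_v|=j$. We induct on $(c_0,\dots,c_n)$ in the lexicographic order, which is a well-order.

If $L+\CC^{P_v}=\CC^E$ for all $v$, then $Y_v=V_{\sigma_v}$ for both realizations, and there is nothing to prove. Otherwise, choose a vertex $v_0$, with decorations $P$ and $\sigma$, such that $L_1=L+\CC^P$ is a proper subspace. All choices below are made from the matroid of $L_1$, so they serve for $L'$ as well.

\smallskip
\noindent\emph{Step 1: the pencil.}
Choose a circuit $Z$ of this matroid. Choose $i\in Z$ outside the largest member of $\sigma\cup\{\emptyset\}$ that does not contain $Z$. Every member of $\sigma$ containing $i$ then contains $Z$. Hence $\sigma$ is disjoint from
\[
J=\{A\in\Pi:\ i\in A,\ i\notin\operatorname{cl}(A\setminus i)\}.
\]
On $L_1$ we have $z_i=\ell$, for a nonzero linear form $\ell$ in the other coordinates. Put $L^+=L_1+\CC e_i$ and $Y=W_{L^+}$. For $t\neq0$, the hyperplane $L_t=\{z_i=t\ell\}$ of $L^+$ is a torus translate of $L_1$.

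On $L^+$, the form $z_i$ lies in the span of $(z_a)_{a\in A}$ exactly when $i\in A$. The form $z_i-t\ell$ does so exactly when $i\in A$ and $A\notin J$. By (W3),
\[
\operatorname{div}_Y\Bigl(\frac{z_i-t\ell}{z_i}\Bigr)=W_{L_t}-\sum_{A\in J}D_A|_Y.
\]
Let $x_A$ be the equation of $D_A$, and let $x_J=\prod_{A\in J}x_A$. Then $y=x_J(z_i-\ell)/z_i$ is a regular section of $\cO_Y(\sum_{A\in J}D_A)$, and
\begin{equation}\label{eq:pencil}
W_{L_t}=\{ty=(t-1)x_J\}\subset Y\qquad\text{for }t\neq0.
\end{equation}

\smallskip
\noindent\emph{Step 2: the universal pencil.}
We apply Section~\ref{sec:cycles} with $s=0$ and $G=\TT$. Let $\sB=[\A^\Pi\times\A^1/\TT]$, where the last coordinate $y$ has the weight of $x_J$. Let $\cI$ consist of the sets of coordinates that contain $\sigma$ and meet $J$. This collection is admissible, because omitting any one $x_A$ with $A\in J$ leaves a set of coordinates whose weights form a basis. The equations
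\[
x_A=0\quad(A\in\sigma),\qquad ty=(t-1)x_J
\]
define a degeneration $\sZ$ into $\sB_\cI$. Indeed, for $t\neq0$ we can eliminate $y$, and for $t=0$ we have $x_J=0$.

The sections $x_A$ and $y$ define $\phi:Y\to\sB$, with $\phi^{-1}(\sZ_1)=Y_{v_0}$. We check the smoothness hypothesis of Proposition~\ref{prop:degeneration}. A morphism of smooth stacks is smooth along the preimage of a smooth locally closed substack, provided that the preimage has the same codimension and is smooth over that substack. For $t\neq0$, this applies to the divisor $\{ty=(t-1)x_J\}\cong[\A^\Pi/\TT]$, by~\eqref{eq:pencil} and (W1). It also applies to the substacks $BG_I\subset\sB_I$ for $I\in\cI$, which cover $\sB_\cI$. To see this, note that $W_{L_1}+\sum_AD_A|_Y$ has simple normal crossings by (W1), and that every morphism from a smooth variety to $BG_I$ is smooth.

\smallskip
\noindent\emph{Step 3: the induction.}
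Let $S$ parameterize all the data of $\fP_\sG$ except the torsor on $C_{v_0}$, and take $C_{v_0}$ as the family of curves. Then $\fP_\sG$ is open and closed in $\fP$. Let $\alpha$ be the virtual pullback of $\gamma$ to $\fM(\sZ_1)$. Thus $\phi^!\alpha$ is the virtual pullback of $\gamma$ to $\fM(Y_{v_0})$. Proposition~\ref{prop:degeneration} gives
\[
\phi^!\alpha=\sum_\tau[\tau,\gamma_\tau]_Y,
\]
with the same $\tau$ and $\gamma_\tau$ for $L$ and $L'$.

Apply the virtual pullbacks at the other vertices of $\sG$, and restrict to the stable locus. This locus is the proper stack obtained from $\cK_\sG(L)$ by enlarging $Y_{v_0}$ to $Y$. Now push forward by $\st$. The left side becomes $\langle\sG,\gamma\rangle_L$.

In a term on the right, the vertex $v_0$ is replaced by the graph of $\tau$. The target at each new vertex or edge is
\[
W_{L^+}\cap V_{\sigma'}\qquad\text{or}\qquad W_{L_1}\cap V_{\sigma'},
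\]
where $\sigma'$ contains $\sigma$ and meets $J$. By Lemma~\ref{lem:unglue}, the term is a graph class $\langle\sG_\tau,\gamma'_\tau\rangle_L$, with the same $\gamma_\tau'$ for both realizations. Since $\sigma\cap J=\emptyset$, every new vertex has $|\sigma'|>|\sigma|$. The induction hypothesis therefore applies to each nonzero term.
\end{proof}

\subsection{Degenerating the diagonal}
We return to $\sA_0=\sA_{D_0}$ and $S=\fL_{\Gamma_0}$. The hypothesis on $D_0$ is used in the next lemma. Choose $w\in N$ such that $-w$ is interior to a maximal cone containing $\sigma_0$, and such that $w$ lies in no proper subspace spanned by two cones. Let $\mathcal D\subset X\times X\times\A^1$ be the closure of
\[
\{(x,t^wx,t):x\in X,\ t\neq0\}.
\]

\begin{lemma}\label{lem:diagonal}
Every point of the fiber $\mathcal D_0$ lies in some $V_\sigma\times V_{\sigma'}$ with $\sigma'\cap\sigma_0=\emptyset$ and $N_\sigma+N_{\sigma'}=N$.
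\end{lemma}

\begin{proof}
A closed point of $\mathcal D_0$ is the limit of an arc $(x,t^wx,t)$, where $x$ is generically in $T$ and $t$ has valuation $m>0$. Let $u\in N$ be the valuation of $x$. Let $\sigma$ and $\sigma''$ be the cones containing $u$ and $u+mw$ in their relative interiors. The limit lies in $V_\sigma\times V_{\sigma''}$. The span of these cones contains $w$, so $N_\sigma+N_{\sigma''}$ has finite index in $N$.

Each chain partitions $E$ into its successive differences. Form the bipartite graph whose vertices are the blocks of the two partitions and whose edges are the elements of $E$. The quotient $N/(N_\sigma+N_{\sigma''})$ is the first cohomology group of this graph. It is torsion free, and hence zero.

Put $\sigma'=\sigma''\setminus\sigma_0$, and suppose $A\in\sigma''\cap\sigma_0$. For both $u+mw$ and $-w$, every coordinate in $A$ exceeds every coordinate outside $A$. The same then holds for $u$, so $A\in\sigma$. Therefore $N_\sigma+N_{\sigma'}=N_\sigma+N_{\sigma''}=N$.
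\end{proof}

\begin{proposition}\label{prop:diagonal}
Let $\alpha\in A_\star\fM(\sA)$. There are finitely many pairs $(\sG,\gamma_\sG)$ such that
\[
\iota_\star\phi_L^!\alpha=\sum_\sG\langle\sG,\gamma_\sG\rangle_L\quad\text{in }A_\star\cK_{\Gamma_0}(X),
\]
and such that the same formula holds for $L'$.
\end{proposition}

\begin{proof}
Let $\sB=[X\times X/T]$ for the diagonal action, mapping to $\sA_0$ through the second factor. We first put $\sB$ in the form of Section~\ref{sec:types}. The Cox construction presents $X$ as the quotient of an open subset of $\A^\Pi$ by $\TT_0=\ker(\TT\to T)$. Hence $\sB$ is open in the quotient of $\A^\Pi\times\A^\Pi$ by $\TT\times_T\TT$. Choose a retraction $\varrho:\TT\to\TT_0$. The map $(a,b)\mapsto(\varrho(a),b)$ gives
\[
\TT\times_T\TT\cong\TT_0\times\TT=G\times\Gm^{\sigma_0},\qquad G=\TT_0\times\Gm^{\Pi\setminus\sigma_0}.
\]
This is a presentation of the required form, with $\Omega=\Pi\sqcup(\Pi\setminus\sigma_0)$. Moreover, the morphism $X\times X\to BG\times\sA_0$ is the product of the two morphisms
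\begin{equation}\label{eq:product}
X\to B\TT_0,\qquad X\to B\Gm^{\Pi\setminus\sigma_0}\times\sA_0.
\end{equation}

The character lattice of $G$ is $\ZZ^\Omega/N^\vee$, where $N^\vee$ maps by pairing with $e_A$ in the first set of coordinates and with $-e_A$ in the second. A set $I=\sigma\sqcup\sigma'$ is thus unimodular exactly when $N^\vee\to\ZZ^I$ is a split injection. Dually, this says that $N_\sigma+N_{\sigma'}=N$. Let $\cI$ be the collection of all unimodular sets. By Lemma~\ref{lem:diagonal}, the substack $\sZ=[\mathcal D/T]$ is a degeneration into $\sB_\cI$. For $t\neq0$, the second projection identifies $\sZ_t$ with $\sA$.

The morphism $W_L\times X\to\sB$ is the base change of $\phi_L$ along the first projection, so it is smooth. The preimage of $\sZ_1$ is the graph of $\iota$. Apply Proposition~\ref{prop:degeneration}, restrict to stable maps to $W_L\times X$ of class $(\beta,\beta)$, and push forward by stabilizing the map to the second factor. The left side becomes $\iota_\star\phi_L^!\alpha$.

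In a term on the right, the targets at vertices and edges have the form $(W_L\cap V_\sigma)\times V_{\sigma'}$. By~\eqref{eq:product}, both $\lambda$ and $\delta$ split according to the two factors, so
\[
\delta^!\lambda^!\gamma_\tau=\delta_1^!\lambda_1^!\bigl(\delta_2^!\lambda_2^!\gamma_\tau\bigr).
\]
The class in parentheses does not involve $L$. Let $\sG$ be the graph of $\tau$, with $P_v=\emptyset$ and with $d_v$ and $\sigma_v$ taken from the first factor. The class lives on a closed substack of the stack defined like $\fP_\sG$, but with $\TT_0$-torsors. Push it forward to that stack, and then pull it back to $\fP_\sG$ along the smooth morphism induced by $\varrho$. Calling the result $\gamma$, our term is $\st_\star\delta_1^!\lambda^!\gamma$, where $\lambda$ now denotes $\cK_\sG(L)\to\fP_\sG$. Lemma~\ref{lem:unglue} converts it into a graph class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
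If $(g,r)\neq(1,0)$, combine Lemma~\ref{lem:alpha}, Proposition~\ref{prop:diagonal}, and Theorem~\ref{thm:graph}. If $(g,r)=(1,0)$, we may assume $\beta\neq0$. Add a marking with zero contact orders, cap the resulting identity with the pullback of an ample divisor on $X$, and forget the marking. The divisor equation gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
By (W2), the Chow rings of the strata of $W_L$ are quotients of $A^\star X$ that depend only on $M$, and curve classes on $W_L$ are determined by their images in $X$. These Chow rings are also the rational cohomology rings~\cite{dCP,FY}. Hence all evaluation classes are pulled back from $\Mbar_{g,r}(X,\beta)$. So are the cotangent line classes. Apply Theorem~\ref{thm:A} with $D_0=\emptyset$, and then the projection formula.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:alpha} applies to any class on $\fL_\Gamma$ in place of its fundamental class. Theorem~\ref{thm:A} and Corollary~\ref{cor:B} therefore also allow piecewise polynomial insertions from logarithmic modifications of $\fL_\Gamma$.
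\end{remark}

\section{The full toric boundary}

Throughout this section, $D=\partial X$ and $M$ is connected of rank $d+1\geq3$. Connectedness implies that $T$ acts freely on the space of realizations. The quotient map to $R_M$ has a section, obtained by normalizing matrix entries, so the wonderful models form a smooth family over $R_M$. Recall that a \emph{hyperplane} of $M$ is a flat of rank $d$. It corresponds to a point of $\PP(L)$.

\subsection{Reconstruction: arrangements from curves}
Write $\cO(1)$ for the pullback to $W_L$ of the hyperplane bundle of $\PP(L)$.

\begin{definition}\label{def:faithful}
A map $f:C\to W_L$ from a smooth connected projective curve of positive genus is \emph{faithful} if:
\begin{enumerate}[(i)]
\item it is unramified, and its normal bundle satisfies $H^1(C,N_f)=0$;
\item the preimage of $\partial X$ is a reduced divisor, and $f(C)$ meets $D_F$ for every dependent hyperplane $F$ of $M$;
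\item the map $L^\vee\to H^0(C,f^\star\cO(1))$ is an isomorphism.
\end{enumerate}
\end{definition}

A faithful map determines numerical data $\Gamma$, by marking the points $p_1,\dots,p_r$ over the boundary. Each $p_j$ has contact order $1$ with a single divisor $D_{F_j}$. Fix such a $\Gamma$, and let $\epsilon:\cK_\Gamma(X)\to\Mbar_{g,r}$ be the forgetful morphism.

Let $Z\subset\mathcal M_{g,r}$ be the reduced closed substack where the divisors
\[
\sum_{j:\ a\in F_j}p_j,\qquad a\in E,
\]
are all linearly equivalent. At a point of $Z$, these divisors are cut out by sections $z_a$ of one line bundle $\mathcal H$. The sections are unique up to scalars and have no common zero. Let $U\subset Z$ be the open substack where $h^0(\mathcal H)\leq d+1$, and where the sections indexed by each basis of $M$ are independent.

\begin{lemma}
At each point of $U$, the sections $z_a$ realize $M$. This defines a morphism $\rho:U\to R_M$.
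\end{lemma}

\begin{proof}
We have $h^0(\mathcal H)=d+1$. A set of $d+1$ elements that is not a basis of $M$ lies in a dependent hyperplane, which by (ii) is some $F_j$. The corresponding sections all vanish at $p_j$. Since $\mathcal H$ has no base points, they are dependent. This proves the first claim. As $U$ is reduced, the spaces $H^0(\mathcal H)$ locally form a vector bundle, which gives the morphism.
\end{proof}

A point of $U$ determines a map $C\setminus\{p_1,\dots,p_r\}\to T$, up to translation. If the point lies over $[L]$, then exactly one translate has linear span $\PP(L)$. This translate extends to a map $C\to W_L$ with data $\Gamma$. Let $U'\subset U$ be the open substack where that map is faithful.

The construction works in families. The stack of faithful maps with data $\Gamma$ to the fibers of the family over $R_M$ is smooth over $R_M$, by (i), and in particular reduced. It is therefore identified with $U'$, and $\rho:U'\to R_M$ is smooth.

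\begin{proposition}\label{prop:fiber}
The image of $\epsilon$ meets $\mathcal M_{g,r}$ inside $Z$. Pushforward and restriction therefore give a homomorphism $A_\star\cK_\Gamma(X)\to A_\star U'$. For every realization $L$ of $M$, it sends $\iota_\star[\cK_\Gamma(W_L)]^{\vir}$ to the fundamental class of the fiber of $U'$ over $[L]$.
\end{proposition}

\begin{proof}
Let $f:C\to X$ be a logarithmic map over a logarithmic point with monoid $Q$, and suppose that the stabilization of $C$ is smooth. Then $C$ consists of a smooth curve $C_0$ with rational trees attached, each carrying at most one marking.

The characters of $T$ pull back to sections of the groupified logarithmic structure of $C$. Away from the special points, this sheaf is $\cO^\times\oplus Q^{\mathsf{gp}}$. Projecting to $\cO^\times$ gives a rational map to $T$ from each component. Its order at $p_j$ is $e_{F_j}$, its orders on the two branches of a node are opposite, and its orders on any component sum to zero. Summing over the trees, we see that the map $u:C_0\dashrightarrow T$ has order $e_{F_j}$ at the image of $p_j$, and order zero elsewhere. Hence $\epsilon(f)\in Z$.

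Now suppose that $f$ maps to $W_L$ and that $\epsilon(f)\in U$. The generic point of $C_0$ maps to the open orbit of some $V_\sigma$, and $u$ lifts $f|_{C_0}$ along the projection from $T$ to this orbit. By (W1), the image of $u$ lies in $\PP(L_\sigma)$. The span of this image realizes $M$, so it equals $L_\sigma$ for dimension reasons. Since $M$ is connected, we get $\sigma=\emptyset$.

Thus $f|_{C_0}=u$ has span $\PP(L)$. Its intersection numbers with the boundary divisors are those of $\beta$, so it has class $\beta$. The trees are then contracted, and by stability there are none.

It follows that, over $U$, the proper morphism $\epsilon$ maps $\cK_\Gamma(W_L)$ onto $\rho^{-1}([L])$, bijectively on points and on stabilizers. At a faithful map, $\cK_\Gamma(W_L)$ is \'etale over $\Mbar_{g,0}(W_L,\beta)$, and the two spaces have the same virtual dimension. By (i), it is smooth of that dimension there. So its virtual class restricts to the fundamental class over $U'$, and the result follows.
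\end{proof}

\subsection{Constructing faithful curves}

\begin{lemma}\label{lem:smoothing}
Let $C$ be a nodal curve of positive arithmetic genus, obtained from a smooth connected curve $C_0$ by attaching disjoint smooth rational curves $C_1,\dots,C_m$ along sets $Q_1,\dots,Q_m$. Let $f:C\to W_L$ be unramified and satisfy condition \textup{(ii)} of Definition~\ref{def:faithful}. Suppose that:
\begin{enumerate}[(a)]
\item the map $f|_{C_0}$ satisfies condition \textup{(iii)}, and $N_f|_{C_0}$ is globally generated with vanishing $H^1$;
\item for $j\geq1$, we have $|Q_j|=\deg f^\star\cO(1)|_{C_j}+1$ and $H^1(C_j,N_f|_{C_j}(-Q_j))=0$.
\end{enumerate}
Then a general deformation of $f$ is faithful.
\end{lemma}

\begin{proof}
The exact sequence
\[
0\to\bigoplus_{j\geq1}N_f|_{C_j}(-Q_j)\to N_f\to N_f|_{C_0}\to0
\]
shows that $H^1(N_f)=0$, and that $N_f$ is generated by global sections at each node. The fiber of $N_f$ at a node surjects onto the space of first order smoothings of that node. Thus $f$ is unobstructed, and a general deformation has smooth domain.

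By (b), a section of $f^\star\cO(1)$ that vanishes on $C_0$ vanishes everywhere. Hence $f$ satisfies (iii). All three conditions of Definition~\ref{def:faithful} are open.
\end{proof}

\begin{proposition}\label{prop:exist}
There are numerical data $\Gamma$ such that every realization of $M$ admits a faithful map with data $\Gamma$.
\end{proposition}

\begin{proof}
Let $F$ be a hyperplane of $M$, with corresponding point $p_F\in\PP(L)$. Consider tuples $(q_0,\dots,q_d,C_0,C_F)$, where $q_0,\dots,q_d,p_F$ are in linearly general position, $C_0$ is a rational normal curve through the $q_i$, and $C_F$ is a rational normal curve through the $q_i$ and $p_F$. Rational normal curves through at most $d+3$ points in linearly general position form a nonempty irreducible family. The tuples therefore form an irreducible variety.

This variety dominates the family of all $C_0$, and also the family of all $C_F$ through $p_F$. For a general tuple, the $q_i$ lie off the arrangement and the two curves have distinct tangents at each $q_i$. For the latter claim, move $C_0$ by the torus fixing the $q_i$.

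Take a general $C_0$, and for every $F$ choose a general tuple containing it. Apply Kleiman transversality to the projective linear group and to the stabilizer of $p_F$. The strict transforms of the curves in $W_L$ meet the boundary transversely at smooth points, and $C_F$ meets $D_F$. Near $C_0$, the morphism $W_L\to\PP(L)$ is an isomorphism. Near $C_F$, it is the blowup of $p_F$. The normal bundles of the strict transforms are therefore
\[
\cO_{\PP^1}(d+2)^{\oplus(d-1)}\qquad\text{and}\qquad\cO_{\PP^1}(d+1)^{\oplus(d-1)},
\]
respectively.

Glue each $C_F$ to $C_0$ at its $d+1$ chosen points, to obtain an unramified map $f$. On each component, $N_f$ contains the displayed bundle with torsion cokernel. The hypotheses of Lemma~\ref{lem:smoothing} follow. The genus is $d$ times the number of hyperplanes of $M$, and the intersection numbers with the boundary divisors depend only on $M$.
\end{proof}

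\begin{proof}[Proof of Theorem~\ref{thm:D}]
Take $\Gamma$ from Proposition~\ref{prop:exist}, so that $\rho:U'\to R_M$ is smooth and surjective. There are a smooth dense open set $R^\circ\subset R_M$, a finite \'etale cover $\pi:R'\to R^\circ$, and a lift $b:R'\to U'$. Since $U'$ is smooth over $R^\circ$, the pullback $b^\star$ is defined. Let $\theta$ be the homomorphism of Proposition~\ref{prop:fiber} followed by $(\deg\pi)^{-1}\pi_\star b^\star$, with the degree taken on each component. The latter map sends the class of the fiber over $[L]$ to $[L]$ if $[L]\in R^\circ$, and to zero otherwise. An isolated point of $R_M$ lies in $R^\circ$ and spans a direct summand of its Chow group, which gives the last claim.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $C_0$ be a smooth plane cubic with a flex as origin. Exactly eight lines contain three of its eight nonzero $3$-torsion points. They form a MacLane arrangement $L$, whose triple points are these eight points. Its matroid $M$ is connected, and $R_M$ consists of two complex conjugate points $[L]$ and $[L']$, see~\cite{Mac,Ryb}. The dependent hyperplanes of $M$ correspond to the triple points.

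The cubic meets each of the lines transversely at three triple points, and nowhere else. Its strict transform in $W_L$ therefore meets the boundary transversely, once over each triple point. It is linearly normal, and its normal bundle has degree $9-8=1$. Hence it is faithful.

For $g\geq2$, attach $g-1$ general lines to $C_0$, each at two of its three points of intersection with $C_0$. Then $N_f$ has degree $2g-1\geq3$ on $C_0$ and degree $3$ on each line. Lemma~\ref{lem:smoothing} gives a faithful map of genus $g$.

For the resulting $\Gamma$, the fiber of $U'$ over $[L]$ is nonempty and open. By Proposition~\ref{prop:fiber}, the virtual class of $W_L$ restricts to its fundamental class, while that of $W_{L'}$ restricts to zero. The fundamental class is nonzero in Borel--Moore homology. Since proper pushforward and open restriction commute with the cycle class map, the two virtual classes differ in homology.
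\end{proof}

\begin{remark}
In genus $1$, a labelling of the eight points comes from a level $3$ structure on the cubic. The two realizations correspond to the two primitive values of the Weil pairing. Their virtual classes lie over different components of the moduli space of elliptic curves with level $3$ structure.
\end{remark}

\begin{example}\label{ex:modular}
Let $M$ be the rank $3$ matroid on $\ZZ/11\ZZ$ whose non-bases are the triples with sum zero. Borisov and Roulleau prove that $R_M$ is an open subset of the modular curve $X_1(11)$, which has genus $1$~\cite{BR}. The group $A_0R^\circ$ is the quotient of $\operatorname{Pic}(X_1(11))\otimes\mathbb Q$ by the classes of finitely many points. The map $R^\circ(\CC)\to A_0R^\circ$ therefore has countable fibers. By Theorem~\ref{thm:D}, a single class~\eqref{eq:class} determines the realization up to countably many possibilities, although all realizations are deformation equivalent.
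\end{example}

\section{Questions}\label{sec:questions}

We end with three problems that our results leave open.

The proof of Theorem~\ref{thm:A} is a recursion. Its inputs from the arrangement are the matroid and Poincar\'e duality for the strata, and the latter holds for all matroids~\cite{AHK}. The recursion involves choices, however. We know that its output is independent of them only by comparison with a realization.

\begin{question}
For a non-realizable matroid, is the resulting class in $A_\star\cK_{\Gamma_0}(X)$ independent of the choices?
\end{question}

Theorems~\ref{thm:A} and~\ref{thm:C} settle the invariance of the class~\eqref{eq:class} for boundaries indexed by a chain and for the full boundary.

\begin{question}
For which intermediate boundaries $D$ is the class~\eqref{eq:class} combinatorial in all genera?
\end{question}

Theorem~\ref{thm:D} gives a lower bound on the information carried by the virtual classes. We do not have a matching upper bound.

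\begin{question}
Is there a compactification of $R_M$ such that two realizations have equal virtual classes for all $\Gamma$ exactly when they define the same rational $0$-cycle class on it?
\end{question}

\end{document}
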